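\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FL}{\mathcal{F}^\Lambda}
\newcommand{\St}{\mathcal{S}^\Lambda}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ls}[1]{{}^{\ast}\!#1}
\newcommand{\pp}[1]{{}^{\mathcal P}\!#1}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\given}{\,\middle|\,}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

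\begin{document}

\title{On Necessary and Sufficient Conditions in the Stochastic Representation Theorem for Meyer-measurable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which processes admit the stochastic representation of Bank and El Karoui. We work in the framework of Bank and Besslich, with a Meyer-$\sigma$-field and a random measure that may have atoms. The known existence theorems assume left-upper-semicontinuity in expectation, which is not necessary. We first show that this hypothesis can be dropped at all finite times once a second, predictable signal is admitted to the running supremum: such a representation exists if and only if the process satisfies an integrability condition, right-upper-semicontinuity in expectation and a terminal condition. We then prove that the classical representation exists if and only if, in addition, the predictable signal is dominated by the upper left limit of the classical one. Applications include a converse to the optimal stopping result of Bank and F\"ollmer and a max-plus decomposition without quasi-left-continuity.
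\end{abstract}

\begin{description}
\item[Keywords:] Stochastic representation, Meyer-$\sigma$-fields, Snell envelope, Max-plus decomposition.
\end{description}

\section{Introduction}

This paper is concerned with the following question. Given a Meyer-$\sigma$-field $\Lambda$, a random measure $\mu$ and a monotone random field $g$, which processes $X$ are of the form
\begin{equation}\label{eq:one}
X_S=\E\left[\int_{[S,\infty)} g_t\Big(\sup_{v\in[S,t]}L_v\Big)\mu(\md t)\given\FL_S\right]
\end{equation}
at all $\Lambda$-stopping times $S$, for some $\Lambda$-measurable signal $L$?

Bank and El Karoui \cite{BK04} introduced this problem. They solved it for optional processes of class (D) that are semicontinuous in expectation, when $\mu$ is atomless with full support. The most general result known to us is that of Bank and Besslich \cite[Theorem~2.16]{BB}, who admit any $\Lambda$ and measures with atoms. They assume that $X$ is of class $(\mathrm D^\Lambda)$, vanishes once $\mu$ is exhausted, and is upper-semicontinuous in expectation from both sides. They observe that the right-hand condition is necessary, while the left-hand one is not necessary and yet cannot simply be omitted \cite[Proposition~2.17, Remark~2.18]{BB}. Later extensions and applications, such as \cite{HTZ,Bay}, keep the two-sided hypothesis.

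We close this gap in two steps. Theorem~\ref{thm:two} treats the extended problem
\begin{equation}\label{eq:two}
X_S=\E\left[\int_{[S,\infty)} g_t\Big(\sup_{v\in(S,t]}K_v\vee\sup_{v\in[S,t]}L_v\Big)\mu(\md t)\given\FL_S\right],
\end{equation}
where $K$ is predictable. One may think of $K_v$ as a signal emitted at time $v-$. The theorem gives three conditions on $X$ which are necessary and sufficient for \eqref{eq:two}, together with a canonical solution $(K,L)$. The signal $K$ differs from $-\infty$ exactly where left-upper-semicontinuity fails. Theorem~\ref{thm:one} then shows that \eqref{eq:one} is solvable if and only if these three conditions hold and
\[
K_t\le\limsup_{s\uparrow t}L_s\quad\text{for all }t>0 .
\]
Our theorems also do without strict monotonicity of $g$, adaptedness of $g$ and $\mu$, and uniform integrability of the negative part of $X$.

Several ingredients come from earlier work. The family of Snell envelopes $Y^\ell$, the definition of $L$ as a stopping threshold, and the idea of recovering $X$ by integrating the derivative of $\ell\mapsto Y^\ell$ are due to \cite{BK04} and were carried over to Meyer-$\sigma$-fields in \cite{BB}. We rely on El Karoui's theory of optimal stopping \cite{EK81}, including her idea of dividing a stopping time into three parts. The new ingredients are the signal $K$ and the comparison of $K$ with $L$. We also work with the compensator of $Y^\ell$ in place of the $\lambda$-optimal stopping times of \cite{BB}, which shortens the proof considerably. Lemma~\ref{lem:contact} shows that its continuous part is carried by $\{Y^\ell=X\}$, so that only its predictable jumps can obstruct \eqref{eq:one}. For optional obstacles with right-upper-semicontinuous paths this Skorokhod condition is known \cite{GIOOQ}. For Meyer-$\sigma$-fields, a version involving the upper envelope of the obstacle appears in \cite{EOO}.

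Section~\ref{sec:problem} contains the setting and the main theorems, and Section~\ref{sec:appl} three applications. Necessity and maximality are proved in Section~\ref{sec:nec}. Section~\ref{sec:constr} constructs the solution and completes the proofs of both theorems. The appendices contain the proofs of the auxiliary results and of the corollaries.

\section{The Representation Problem}\label{sec:problem}

Let $(\Omega,\mathbb F,\PP)$ be a complete probability space with a filtration $\F=(\F_t)_{t\ge0}$ satisfying the usual conditions. Let $\Lambda$ be a $\PP$-complete Meyer-$\sigma$-field between the predictable $\sigma$-field $\mathcal P$ and the optional $\sigma$-field $\mathcal O$ of $\F$. Equivalently, $\Lambda$ is generated by c\`adl\`ag processes and $\mathcal P\subset\Lambda\subset\mathcal O$; see \cite[Theorem~5]{Len}.

\subsection{Notation}

The set $\St$ of $\Lambda$-stopping times consists of all $S:\Omega\to[0,\infty]$ with $\lb S,\infty\lb\,\in\Lambda$, and $\FL_S$ is generated by the values at $S$ of $\Lambda$-measurable processes. We put $\St_S:=\{T\in\St: T\ge S\}$. The time $S_H$ equals $S$ on $H$ and $\infty$ elsewhere. A process $Z$ is of class $(\mathrm D^\Lambda)$ if $\{Z_S:S\in\St\}$ is uniformly integrable.

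We write ${}^\Lambda Z$ and $\pp Z$ for the $\Lambda$-projection and the predictable projection of $Z$, and
\[
\ls Z_t:=\limsup_{s\uparrow t,\ s<t}Z_s,\qquad t\in(0,\infty].
\]
Relations between processes or random sets hold up to evanescence. Those involving left limits are meant on $\Omega\times(0,\infty)$. We set $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$, and we abbreviate $\int_J g_t(\xi_t)\mu(\md t)$ to $\int_J g(\xi)\,\md\mu$.

\subsection{Meyer-$\sigma$-fields and Snell envelopes}

The following facts are due to Lenglart \cite{Len} and El Karoui \cite{EK81}; see \cite{BBsurvey} for a survey. The set $\St$ contains the predictable times and is stable under $\wedge$ and $\vee$. If $S\in\St$ and $H\in\FL_S$, then $S_H\in\St$. If $T\in\St_S$, then $\FL_S\subset\FL_T$.

\begin{Thm}[{Section theorem, \cite[Theorem~1]{Len}}]
Every non-evanescent set in $\Lambda$ contains the graph of some $S\in\St$ with $\PP(S<\infty)>0$. If the set is predictable, $S$ can be chosen predictable.
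\end{Thm}

\begin{Thm}[{\cite[Theorem~2.28, Propositions~2.26, 2.27, 2.29, 2.34]{EK81}}]\label{thm:EK}
\leavevmode
\begin{enumerate}[(i)]
\item Let $(V(S))_{S\in\St}$ be a uniformly integrable family such that $V(S)$ is $\FL_S$-measurable, $V(S)=V(T)$ on $\{S=T\}$, and $V(S)\ge\E[V(T)|\FL_S]$ for $S\le T$. Then $V(S)=V_S$ for a unique $\Lambda$-measurable process $V$, called a $\Lambda$-supermartingale. It is l\`adl\`ag and decomposes as $V=N-A-B_-$. Here $N$ is a $\Lambda$-martingale, and $A$, $B$ are non-decreasing, right-continuous and integrable with $A_0=B_{0-}=0$. The process $A$ is predictable, $B$ is $\Lambda$-measurable and purely discontinuous, and
\[
\Delta A=V_--\pp V,\qquad \Delta B=V-{}^\Lambda(V_+).
\]
\item If $Z\ge0$ is $\Lambda$-measurable and of class $(\mathrm D^\Lambda)$, then (i) applies to the Snell envelope $V(S):=\esssup_{T\in\St_S}\E[Z_T|\FL_S]$. Moreover, $V_-=\ls Z\vee\pp V$ and $\{\Delta B>0\}\subset\{V=Z\}$.
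\end{enumerate}
\end{Thm}

We also use two facts from \cite[IV.77, IV.90]{DM}. Every predictable time $T>0$ is announced by predictable times, that is, there are predictable $U_n\le n$ with $U_n<T$ and $U_n\uparrow T$ almost surely. If $Z$ is progressive, then $\ls Z$ is predictable.

\subsection{The data of the problem}

Throughout, $X$ is a real-valued $\Lambda$-measurable process with $X_\infty:=0$, and the following assumption is in force.

\begin{Ass}\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item $\mu$ is a random Borel measure on $[0,\infty)$ which is finite on compact sets.
\item For all $(\omega,t)$, the function $g_t(\omega,\cdot):\R\to\R$ is continuous and non-decreasing, with limits $g_t(\omega,\pm\infty)=\pm\infty$.
\item For all $\ell\in\R$, the process $g(\ell)$ is measurable and $\E\int_{[0,\infty)}|g(\ell)|\,\md\mu<\infty$.
\end{enumerate}
\end{Ass}

The measure $\PP\otimes\mu$ is $\sigma$-finite. For measurable random sets $J_n$ and $f\in\mathrm L^1(\PP\otimes\mu)$, absolute continuity of the integral and dominated convergence give
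\begin{equation}\label{eq:small}
\mu(J_n\cap[0,t])\to0\ \text{ a.s. for all }t\ge0\quad\Longrightarrow\quad\E\int_{J_n}|f|\,\md\mu\to0 .
\end{equation}

\begin{Def}
Let $K$ be predictable and $L$ be $\Lambda$-measurable, both with values in $[-\infty,\infty]$. Put
\[
M_{S,t}:=\sup_{v\in(S,t]}K_v\vee\sup_{v\in[S,t]}L_v,\qquad t\ge S .
\]
The pair $(K,L)$ \emph{represents} $X$ if, for all $S\in\St$, we have $\E\int_{[S,\infty)}|g(M_{S,\cdot})|\,\md\mu<\infty$ and \eqref{eq:two} holds. The single signal $L$ \emph{represents} $X$ if the pair $(-\infty,L)$ does.
\end{Def}

For a single signal this is the notion of solution used in \cite{BB}. The process $M_{S,\cdot}$ is measurable, since $\{t\ge S: M_{S,t}\le c\}$ is the random interval $I$ of Lemma~\ref{lem:debut} for $\Gamma=\{L>c\}$ and $\Xi=\{K>c\}$.

\begin{Def}
We consider the following conditions on $X$.
\begin{enumerate}
\item[\rm(I)] $X_S$ is integrable for every $S\in\St$, and $X^+$ is of class $(\mathrm D^\Lambda)$.
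\item[\rm(R)] $\limsup_n\E[X_{S_n}]\le\E[X_S]$ whenever $S\in\St$, $S_n\in\St_S$ and $\mu([S,S_n))\to0$ a.s.
\item[\rm(T)] $\limsup_n\E[X_{S_n}]\le0$ whenever $S_n\in\St$ and $\mu([S_n,t])\to0$ a.s. for all $t\ge0$.
\end{enumerate}
\end{Def}

Condition (R) is the $\mu$-right-upper-semicontinuity in expectation of \cite{BB}. In (T), the interval $[S_n,t]$ is empty if $S_n>t$. For finite $\mu$, the premise of (T) just says that $\mu([S_n,\infty))\to0$.

Under (I), Lemma~\ref{lem:snell} provides for each $\ell\in\R$ a l\`adl\`ag $\Lambda$-measurable process $Y^\ell$ with
\begin{equation}\label{eq:Y}
Y^\ell_S=\esssup_{T\in\St_S}\E\left[X_T+\int_{[S,T)}g(\ell)\,\md\mu\given\FL_S\right],\qquad S\in\St .
\end{equation}
The \emph{canonical signals} of $X$ are
\begin{equation}\label{eq:KL}
L_t:=\sup\{q\in\Q: Y^q_t=X_t\},\qquad K_t:=\sup\{q\in\Q:\pp Y^q_t<\ls X_t\},
\end{equation}
with $K_0:=-\infty$. Clearly $L$ is $\Lambda$-measurable and $K$ is predictable. From now on, $K$, $L$ and $M$ refer to these signals, and other signals and their running suprema carry a tilde.

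\subsection{The Main Theorems -- Statement and Discussion}

\begin{Thm}\label{thm:two}
The process $X$ is represented by some pair if and only if it satisfies {\rm(I)}, {\rm(R)} and {\rm(T)}. In this case the canonical pair $(K,L)$ represents $X$ and has the following properties.
\begin{enumerate}[(i)]
\item For all $\ell\in\R$ and $S\in\St$,
\begin{equation}\label{eq:floor}
Y^\ell_S=\E\left[\int_{[S,\infty)}g(\ell\vee M_{S,\cdot})\,\md\mu\given\FL_S\right].
\end{equation}
\item Every representing pair $(\tilde K,\tilde L)$ satisfies $\tilde L\le L$ and
\begin{equation}\label{eq:upper}
Y^\ell_S\le\E\left[\int_{[S,\infty)}g(\ell\vee\tilde M_{S,\cdot})\,\md\mu\given\FL_S\right],\qquad\ell\in\R,\ S\in\St .
\end{equation}
If, for a given $S$, equality holds for all $\ell$, then $g(\tilde M_{S,\cdot})=g(M_{S,\cdot})$ holds $\PP\otimes\mu$-a.e. on $\lb S,\infty\lb$.
\item For finite $S\in\St$ we have $L_S=\essinf_{T\in\St_S}\ell_{S,T}$, where
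\[
\ell_{S,T}:=\sup\left\{q\in\Q:\ \E\left[\int_{[S,T)}g(q)\,\md\mu\given\FL_S\right]\le\E\left[X_S-X_T\given\FL_S\right]\right\}.
\]
\item The set $\{K>-\infty\}$ is covered by the graphs of countably many predictable times. For every predictable time $T$, the events $\{K_T>-\infty\}$ and $\{\ls X_T>\E[X_T|\F_{T-}]\}$ agree a.s. on $\{0<T<\infty\}$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:one}
The process $X$ is represented by a single signal if and only if it satisfies {\rm(I)}, {\rm(R)}, {\rm(T)} and
\begin{equation}
K\le\ls L. \tag{L}
\end{equation}
In this case the canonical signal $L$ represents $X$, and it is the largest signal that does.
\end{Thm}

By \eqref{eq:KL}, condition (L) is equivalent to
\begin{equation}\label{eq:Lq}
\ls X\le\pp Y^q\quad\text{on }\{\ls L<q\},\qquad\text{for all }q\in\Q .
\end{equation}
Left-upper-semicontinuity in expectation implies $\ls X\le\pp X$, and we have $X\le Y^q$. So (L) weakens that hypothesis: $X$ may drop at a predictable time, provided that the signal just before that time is high enough. By Theorem~\ref{thm:two}(iv), it has to be checked at countably many predictable times only. The earlier theorem corresponds to the case in which there is nothing to check.

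\begin{Cor}[{\cite[Theorem~2.16]{BB}}]\label{cor:BB}
In the setting of \cite{BB}, let $X$ be of class $(\mathrm D^\Lambda)$ and satisfy {\rm(R)}. Suppose that $X$ is left-upper-semicontinuous in expectation at all predictable times, and that $X_S=0$ whenever $S\in\St$ and $\mu([S,\infty))=0$ a.s. Then {\rm(T)} holds and $K\equiv-\infty$. Hence $L$ is the maximal solution of \eqref{eq:one}.
\end{Cor}

Example~\ref{ex:c} below contains processes which satisfy (L) without being left-upper-semicontinuous, as well as processes which need two signals. Condition (I) is also strictly weaker than the class $(\mathrm D^\Lambda)$ property.

\begin{Ex}
Let $W$ be a Brownian motion, $\mu(\md t)=\md t$, $g_t(\ell)=e^{-t}\ell$ and $X_t=-\exp(W_t-t/2)$. Then $X$ is not of class $(\mathrm D^\Lambda)$. However, (I) and (T) hold because $-X$ is a positive supermartingale, (R) follows from Fatou's lemma, and $K\equiv-\infty$ by continuity. So \eqref{eq:one} is solvable.
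\end{Ex}

\section{Applications of the Characterization}\label{sec:appl}

The corollaries of this section are proved in Appendix~\ref{app:B}.

\subsection{Existence of Optimal Stopping Times}

Bank and F\"ollmer \cite{BF03} showed that level passage times of a solution to \eqref{eq:one} solve the stopping problems \eqref{eq:Y}. Part (ii) below is a version of their result, and part (i) is its converse.

\begin{Cor}\label{cor:stop}
Let $X$ satisfy {\rm(I)}, {\rm(R)} and {\rm(T)}.
\begin{enumerate}[(i)]
\item If the essential supremum in \eqref{eq:Y} is attained for all $S\in\St$ and $\ell\in\Q$, then a single signal represents $X$.
\item If $\Lambda=\mathcal O$, $\mu$ has no atoms and a single signal represents $X$, then the essential supremum is attained for all $S\in\St$ and $\ell\in\R$.
\end{enumerate}
\end{Cor}

\subsection{Max-Plus Decomposition of Supermartingales}

El Karoui and Meziou \cite[Theorem~2.7]{EKM} write a supermartingale of class (D) as the conditional expectation of a running supremum. They assume that the supermartingale and the filtration are quasi-left-continuous. On a finite horizon, the second signal makes all regularity assumptions superfluous.

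\begin{Cor}\label{cor:maxplus}
Let $Z$ be a $\Lambda$-supermartingale of class $(\mathrm D^\Lambda)$ and let $\zeta\in\St$ be finite. Let $K$ and $L$ be the canonical signals for $X=Z\1_{\lb0,\zeta\rb}$, $\mu=\delta_\zeta$ and $g(\ell)=\ell$. Then
\[
Z_S=\E\left[\sup_{v\in(S,\zeta]}K_v\vee\sup_{v\in[S,\zeta]}L_v\given\FL_S\right]\qquad\text{for all }S\in\St\text{ with }S\le\zeta .
\]
A decomposition with a single signal exists if and only if $K\le\ls L$.
\end{Cor}

\begin{Ex}
Take the filtration of a Brownian motion $W$, $\zeta=1$ and $Z_t=W_{t\wedge1}-\1_{\{t\ge1\}}$. Given a stopping time $S<1$ and $u<1$, stop at $S\vee u$ if $W_{S\vee u}\ge q$, and never otherwise. Letting $u\uparrow1$ gives $Y^q_S\ge\E[W_1\vee q|\F_S]>X_S$. Hence $L=-\infty$ on $[0,1)$. On the other hand, $Y^q_1=(W_1-1)\vee q$ and so $K_1=W_1$. Thus this c\`adl\`ag supermartingale has no decomposition with a single signal.
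\end{Ex}

\subsection{The Deterministic Problem}

For deterministic data, (L) becomes a condition on the slopes of $X$. Let the filtration be trivial, let $\mu$ be Lebesgue measure on $[0,1]$, and let $g(\ell)=\ell$.

\begin{Cor}\label{cor:det}
Let $x:[0,\infty)\to\R$ vanish on $[1,\infty)$. A pair represents $x$ if and only if $x$ is bounded from above, right-upper-semicontinuous, and $\ls x_1\le0$. A single signal represents $x$ if and only if, in addition,
\begin{equation}\label{eq:dini}
\limsup_{s\uparrow t}\frac{x_s-\ls x_t}{t-s}\ \ge\ \inf_{u\in(t,1]}\frac{\ls x_t-x_u}{u-t}\qquad\text{for all }t\in(0,1)\text{ with }\ls x_t>x_t .
\end{equation}
\end{Cor}

\begin{Ex}\label{ex:c}
The function $x_t=\big(\frac12+c(\frac12-t)\big)\1_{[0,1/2)}(t)$ is represented by a pair for every $c\in\R$, and by a single signal exactly when $c\ge1$. It is not left-upper-semicontinuous for any $c$.
\end{Ex}

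\begin{Ex}
The function $x\equiv0$ is represented by its canonical pair, for which $M=0$ on $[0,1)$. It is also represented by $\tilde L_t=-(1-2t)^{-1}\1_{[0,1/2)}(t)$ together with $\tilde K_{1/2}=1$ and $\tilde K=-\infty$ elsewhere. So the uniqueness statement in Theorem~\ref{thm:two}(ii) does require equality in \eqref{eq:upper}.
\end{Ex}

\section{Proof of the necessary conditions and of the upper bound}\label{sec:nec}

For (R) and for maximality, the following argument adapts those of \cite{BK04,BB}.

\begin{Pro}\label{pro:nec}
If $(\tilde K,\tilde L)$ represents $X$, then {\rm(I)}, {\rm(R)}, {\rm(T)} and \eqref{eq:upper} hold, and $\tilde L\le L$.
\end{Pro}

\begin{proof}
For $S\le T\le t$ we have $\tilde M_{T,t}\le\tilde M_{S,t}$. Hence
\begin{equation}\label{eq:mono}
X_T\le\E\left[\int_{[T,\infty)}g(\tilde M_{S,\cdot})\,\md\mu\given\FL_T\right],\qquad S\in\St,\ T\in\St_S .
\end{equation}
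Each $X_T$ is integrable by definition. With $S=0$, inequality \eqref{eq:mono} shows that $X^+$ is of class $(\mathrm D^\Lambda)$, and by \eqref{eq:small} it gives (T). For $S_n\in\St_S$ it gives
\[
\E[X_{S_n}]\le\E[X_S]-\E\int_{[S,S_n)}g(\tilde M_{S,\cdot})\,\md\mu,
\]
so (R) follows from \eqref{eq:small} as well.

Next, insert \eqref{eq:mono} into \eqref{eq:Y} and bound both integrands by $g(\ell\vee\tilde M_{S,\cdot})$. This proves \eqref{eq:upper}. On $\{S<\infty,\ \tilde L_S\ge q\}\in\FL_S$, the right-hand side of \eqref{eq:upper} with $\ell=q$ equals $X_S$. Since $Y^q\ge X$, the section theorem yields $\{\tilde L\ge q\}\subset\{Y^q=X\}\subset\{L\ge q\}$ for all $q\in\Q$. Thus $\tilde L\le L$.
\end{proof}

\section{Construction of a solution}\label{sec:constr}

The lemmas and the proposition of this section are proved in Appendix~\ref{app:A}.

\subsection{The Snell envelopes and their compensators}

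We first restate Theorem~\ref{thm:EK} for the problems \eqref{eq:Y}.

\begin{Lem}\label{lem:snell}
Assume {\rm(I)} and let $\ell\in\R$. There is a l\`adl\`ag $\Lambda$-measurable process $Y^\ell$ of class $(\mathrm D^\Lambda)$ which satisfies \eqref{eq:Y}. It has the following properties.
\begin{enumerate}[(i)]
\item We have $X\le Y^\ell\le Y^{\ell'}$ for $\ell\le\ell'$, and $\E[Y^\ell_S]=\sup_{T\in\St_S}\E\big[X_T+\int_{[S,T)}g(\ell)\,\md\mu\big]$.
\item There is a $\Lambda$-supermartingale $V^\ell\ge0$ of class $(\mathrm D^\Lambda)$ such that
\[
Y^\ell_S=V^\ell_S+\E\left[\int_{[S,\infty)}g(\ell)\,\md\mu\given\FL_S\right],\qquad S\in\St .
\]
With $A^\ell$, $B^\ell$ from its decomposition and $C^\ell:=A^\ell+B^\ell_-$, we have
\begin{equation}\label{eq:comp}
\E[Y^\ell_S]=\E\left[Y^\ell_T+\int_{[S,T)}g(\ell)\,\md\mu\right]+\E[C^\ell_T-C^\ell_S],\qquad T\in\St_S .
\end{equation}
\item We have $Y^\ell_-=\ls X\vee\pp Y^\ell$, $\ \Delta A^\ell=(\ls X-\pp Y^\ell)^+$ and $\{\Delta B^\ell>0\}\subset\{Y^\ell=X\}$.
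\end{enumerate}
\end{Lem}

Conditions (R) and (T) determine the behavior of $Y^\ell$ as $\ell\to-\infty$ and $\ell\to\infty$, respectively.

\begin{Lem}\label{lem:limits}
Assume {\rm(I)}, {\rm(R)} and {\rm(T)}. Then, for $S\in\St$,
\[
\lim_{\ell\downarrow-\infty}\E[Y^\ell_S]=\E[X_S]\qquad\text{and}\qquad\lim_{\ell\uparrow\infty}\E[V^\ell_S]=0 .
\]
Moreover, $\sup_{T\in\St_k}\E|Y^\ell_T|\to0$ as $k\to\infty$, for each $\ell\in\R$.
\end{Lem}

The next lemma is the key step. It does not require any regularity of $X$ from the left.

\begin{Lem}\label{lem:contact}
Assume {\rm(I)} and {\rm(R)}, and let $A^{\ell,c}$ be the continuous part of $A^\ell$. Almost surely, the measure $\md A^{\ell,c}$ is carried by $\{t:Y^\ell_t=X_t\}$.
\end{Lem}

\subsection{Level passage of the two signals}

A predictable set can be anticipated, so that one may stop just before entering it. A set in $\Lambda$ may only allow stopping at or just after the entry time. The following lemma approximates the resulting divided stopping time by $\Lambda$-stopping times. We identify random sets with their $\omega$-sections.

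\begin{Lem}\label{lem:debut}
Let $S\in\St$, $\Gamma\in\Lambda$ and $\Xi\in\mathcal P$. Let $D$ be the d\'ebut of $(\Gamma\cap\lb S,\infty\lb)\cup(\Xi\,\cap\,\rb S,\infty\lb)$, and partition $\{D<\infty\}$ into
\[
H^-:=\{S<D<\infty,\ D\in\Xi\},\qquad H:=\{D<\infty,\ D\in\Gamma\}\setminus H^-
\]
and the remainder $H^+$. Then the random set
\[
I:=\{t\ge S:\ [S,t]\cap\Gamma=\emptyset,\ (S,t]\cap\Xi=\emptyset\}
\]
equals $[S,D]$ on $H^+$ and $[S,D)$ elsewhere. There are $T_n\in\St_S$, finite on $\{S<\infty\}$, such that almost surely $T_n\to D$ and, for all large $n$,
\[
T_n<D\ \text{ on }H^-,\qquad T_n=D\ \text{ on }H,\qquad T_n>D\ \text{ on }H^+ .
\]
In particular, almost surely $\1_{[S,T_n)}\to\1_I$ pointwise.
\end{Lem}

For $q\in\Q$ we apply the lemma to
\[
\Gamma^q:=\{Y^q=X\},\qquad \Xi^q:=\{\pp Y^q<\ls X\}=\{\Delta A^q>0\}\subset\Omega\times(0,\infty),
\]
and denote the resulting interval by $I^q_S$. The sets $\Gamma^q$ and $\Xi^q$ decrease in $q$. Hence \eqref{eq:KL} gives
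\begin{equation}\label{eq:incl}
\{t\ge S: M_{S,t}<q\}\subset I^q_S\subset\{t\ge S:M_{S,t}\le q\}.
\end{equation}

\begin{Pro}\label{pro:sub}
Assume {\rm(I)}, {\rm(R)} and {\rm(T)}. Let $S\in\St$ and $q\in\Q$, and let $(T_n)$ be given by Lemma~\ref{lem:debut} for $\Gamma^q$ and $\Xi^q$. Then
\begin{equation}\label{eq:opt}
\E[Y^q_S]=\lim_{n\to\infty}\E[Y^p_{T_n}]+\E\int_{I^q_S}g(q)\,\md\mu\qquad\text{for all rational }p\le q,
\end{equation}
and
\begin{equation}\label{eq:sub}
\E[Y^p_S]-\E[Y^q_S]\ge\E\int_{I^q_S}\big(g(p)-g(q)\big)\,\md\mu\qquad\text{for all rational }p .
\end{equation}
\end{Pro}

\subsection{Verification}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity is part of Proposition~\ref{pro:nec}. So assume (I), (R) and (T), and fix $S\in\St$.

\emph{The representation and (i).} Let $a=q_0<\dots<q_m=b$ be rational and put $\delta_i:=g(q_{i+1})-g(q_i)\ge0$. We use \eqref{eq:sub} once with $(p,q)=(q_{i+1},q_i)$ and once with $(p,q)=(q_i,q_{i+1})$. Summing over $i$ and using \eqref{eq:incl}, we obtain
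\[
\E\int_{[S,\infty)}\sum_{i<m}\1_{\{M_{S,\cdot}<q_i\}}\delta_i\,\md\mu
\le\E[Y^b_S-Y^a_S]\le
\E\int_{[S,\infty)}\sum_{i<m}\1_{\{M_{S,\cdot}\le q_{i+1}\}}\delta_i\,\md\mu .
\]
Both sums lie between $0$ and $g(b)-g(a)$. As the mesh tends to zero, both converge pointwise to $g(b)-g((a\vee M_{S,\cdot})\wedge b)$, because $g$ is continuous. Dominated convergence and Lemma~\ref{lem:snell}(ii) give
\[
\E[Y^a_S]=\E[V^b_S]+\E\int_{[S,\infty)}g\big((a\vee M_{S,\cdot})\wedge b\big)\,\md\mu .
\]
Now let $b\uparrow\infty$. By Lemma~\ref{lem:limits} and monotone convergence,
\begin{equation}\label{eq:floorE}
\E[Y^a_S]=\E\int_{[S,\infty)}g(a\vee M_{S,\cdot})\,\md\mu .
\end{equation}
The integrand is at least $g(a)$ and is therefore integrable. The left-hand side is monotone in $a$ and the right-hand side is continuous in $a$, so \eqref{eq:floorE} holds for all real $a$. Let $a\downarrow-\infty$. By Lemma~\ref{lem:limits} and monotone convergence again, $g(M_{S,\cdot})$ is integrable on $\lb S,\infty\lb$ and
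\begin{equation}\label{eq:repE}
\E[X_S]=\E\int_{[S,\infty)}g(M_{S,\cdot})\,\md\mu .
\end{equation}
Apply \eqref{eq:floorE} and \eqref{eq:repE} to $S_H$ for $H\in\FL_S$. Since $X_\infty=Y^a_\infty=0$, this proves \eqref{eq:floor} and \eqref{eq:two}.

\emph{Proof of (ii).} By Proposition~\ref{pro:nec}, only the case of equality remains. Let $p<q$ be rational and take $T_n$ as in Proposition~\ref{pro:sub}. By \eqref{eq:upper} at $T_n$ and $\tilde M_{T_n,\cdot}\le\tilde M_{S,\cdot}$, we have $\E[Y^p_{T_n}]\le\E\int_{[T_n,\infty)}g(p\vee\tilde M_{S,\cdot})\,\md\mu$. The assumed equality and \eqref{eq:opt} then give
\[
\E\int_{[S,\infty)}g(q\vee\tilde M_{S,\cdot})\,\md\mu\le\E\int_{I^q_S}g(q)\,\md\mu+\E\int_{[S,\infty)\setminus I^q_S}g(p\vee\tilde M_{S,\cdot})\,\md\mu .
\]
The integrands satisfy the reverse inequality pointwise, so they agree $\PP\otimes\mu$-a.e. Use \eqref{eq:incl} and let $p\downarrow-\infty$. Almost everywhere, we get $g(\tilde M_{S,\cdot})\le g(q)$ on $\{M_{S,\cdot}<q\}$ and $g(\tilde M_{S,\cdot})\ge g(q)$ on $\{M_{S,\cdot}>q\}$. As $q\in\Q$ is arbitrary and $g$ is continuous, the claim follows.

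\emph{Proof of (iii).} On $\{Y^q_S=X_S\}$ we have $\ell_{S,T}\ge q$ a.s. for each $T\in\St_S$, by \eqref{eq:Y}. This gives ``$\le$''. On $\{\essinf_T\ell_{S,T}>q\}$, every conditional expectation in \eqref{eq:Y} with $\ell=q$ is at most $X_S$, so $Y^q_S=X_S$. This gives ``$\ge$''.

\emph{Proof of (iv).} We have $\{K>-\infty\}=\bigcup_{q\in\Q}\{\Delta A^q>0\}$, and the jumps of a predictable c\`adl\`ag process are exhausted by a sequence of predictable times. For predictable $T$, Lemma~\ref{lem:limits} shows that $\E[Y^q_T|\F_{T-}]\downarrow\E[X_T|\F_{T-}]$ as $q\downarrow-\infty$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that (I), (R), (T) and (L) hold. For $v\in(S,t]$ we have $K_v\le\ls L_v\le\sup_{[S,t]}L$. Hence $M_{S,t}=\sup_{[S,t]}L$. By Theorem~\ref{thm:two}, the signal $L$ represents $X$ and is maximal.

Conversely, let a single signal $\tilde L$ represent $X$. By Theorem~\ref{thm:two}, conditions (I), (R) and (T) hold, the pair $(K,L)$ represents $X$, and $\tilde L\le L$. For $S\in\St$ we therefore have
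\[
g\Big(\sup_{[S,\cdot]}\tilde L\Big)\le g\Big(\sup_{[S,\cdot]}L\Big)\le g(M_{S,\cdot})\qquad\text{on }\lb S,\infty\lb .
\]
Both outer terms have the $\PP\otimes\mu$-integral $\E[X_S]$, so all three terms agree almost everywhere. Since $g(q\vee\cdot)=g(q)\vee g(\cdot)$, identity \eqref{eq:floorE} becomes
\begin{equation}\label{eq:floorL}
\E[Y^q_S]=\E\int_{[S,\infty)}g\Big(q\vee\sup_{[S,\cdot]}L\Big)\,\md\mu,\qquad S\in\St,\ q\in\Q .
\end{equation}

Fix $q\in\Q$. Let $T$ be a predictable time whose graph lies in the predictable set $\Xi^q\cap\{\ls L<q\}$, and let $(U_n)$ be predictable times announcing $T$. On $\{T<\infty\}$ we have $\sup_{[U_n,T)}L<q$ for large $n$. Hence
\[
\1_{[U_n,\infty)}\,g\Big(q\vee\sup_{[U_n,\cdot]}L\Big)\longrightarrow\1_{[T,\infty)}\,g\Big(q\vee\sup_{[T,\cdot]}L\Big)
\]
pointwise, with the integrable bound $|g(q)|+|g(q\vee M_{0,\cdot})|$. By \eqref{eq:floorL}, $\E[Y^q_{U_n}]\to\E[Y^q_T]$. Also $\E\int_{[U_n,T)}g(q)\,\md\mu\to0$. Thus \eqref{eq:comp} yields
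\[
\E\big[\Delta A^q_T\1_{\{T<\infty\}}\big]\le\E[C^q_T-C^q_{U_n}]\longrightarrow0 .
\]
Since $\Delta A^q>0$ on $\Xi^q$, we conclude that $T=\infty$ a.s. By the section theorem, $\Xi^q\cap\{\ls L<q\}$ is evanescent. This is \eqref{eq:Lq}, and so (L) holds.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:constr}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:snell}}

Let $0\le f\in\mathrm L^1(\PP\otimes\mu)$. By Theorem~\ref{thm:EK}(i), there is a l\`adl\`ag $\Lambda$-supermartingale $Q^f$ of class $(\mathrm D^\Lambda)$ with $Q^f_S=\E[\int_{[S,\infty)}f\,\md\mu|\FL_S]$, and $Q^f_-\ge\pp Q^f$. If predictable times $U_n$ announce a bounded predictable time $T>0$, then $\E[Q^f_{T-}]=\lim_n\E[Q^f_{U_n}]=\E[Q^f_T]$. The section theorem therefore gives
\begin{equation}\label{eq:reg}
Q^f_-=\pp Q^f .
\end{equation}

Put $P:=Q^{g(\ell)^+}-Q^{g(\ell)^-}$. By (I), the process $Z:=(X-P)^+$ is of class $(\mathrm D^\Lambda)$. Let $V^\ell$ be its Snell envelope and set $Y^\ell:=P+V^\ell$. Since $X_\infty=P_\infty=0$, we have $Z_T=(X-P)_{T'}$ for $T':=T_{\{X_T>P_T\}}\in\St_T$. Hence
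\[
V^\ell_S=\esssup_{T\in\St_S}\E[X_T-P_T|\FL_S].
\]
As $P_S-\E[P_T|\FL_S]=\E[\int_{[S,T)}g(\ell)\,\md\mu|\FL_S]$, this is \eqref{eq:Y}.

The inequalities in (i) follow from \eqref{eq:Y} and the section theorem. The family in \eqref{eq:Y} is directed upwards, because $T_H\wedge U_{H^c}\in\St_S$ for $T,U\in\St_S$ and $H\in\FL_S$. This gives the formula for $\E[Y^\ell_S]$. Identity \eqref{eq:comp} is a restatement of $\E[V^\ell_S-V^\ell_T]=\E[C^\ell_T-C^\ell_S]$.

For (iii), note that $\ls Z=(\ls X-P_-)^+$ and $\pp V^\ell\ge0$. So Theorem~\ref{thm:EK}(ii) gives $V^\ell_-=(\ls X-P_-)\vee\pp V^\ell$. By \eqref{eq:reg} we have $P_-=\pp P$. It follows that $Y^\ell_-=\ls X\vee\pp Y^\ell$ and
\[
\Delta A^\ell=V^\ell_--\pp V^\ell=Y^\ell_--\pp Y^\ell=(\ls X-\pp Y^\ell)^+ .
\]
On $\{\Delta B^\ell>0\}$ we have $Z=V^\ell>{}^\Lambda(V^\ell_+)\ge0$. Thus $V^\ell=X-P$ there, which means $Y^\ell=X$. \qed

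\subsection{Proof of Lemma~\ref{lem:limits}}

\textbf{Claim.} Let $|\ell_n|\to\infty$, and let $J_n$ be measurable random sets with
\[
c:=\sup_n\E\int_{J_n}|g(\ell_n)-g(0)|\,\md\mu<\infty .
\]
Then, along a subsequence, almost surely $\mu(J_n\cap[0,t])\to0$ for all $t$.

To see this, take a finite measure $\nu\le\PP\otimes\mu$ which is equivalent to $\PP\otimes\mu$. For every $k>0$,
\[
\nu(J_n)\le\nu\big(|g(\ell_n)-g(0)|\le k\big)+c/k .
\]
The first term on the right tends to zero by Assumption~\ref{ass}(ii). So $\nu(J_n)\to0$, and along a subsequence $\1_{J_n}\to0$ holds $\PP\otimes\mu$-a.e. Since $\mu$ is finite on compact sets, the claim follows.

\emph{The limit $\ell\downarrow-\infty$.} It exists by monotonicity and is at least $\E[X_S]$. Choose $T_n\in\St_S$ with
\[
\E\left[X_{T_n}+\int_{[S,T_n)}g(-n)\,\md\mu\right]\ge\E[Y^{-n}_S]-\frac1n\ge\E[X_S]-1 .
\]
As $\sup_T\E[X_T^+]<\infty$, the claim applies to $J_n=[S,T_n)$ and $\ell_n=-n$. We pass to the resulting subsequence. Then even $\mu([S,T_n))\to0$ a.s. This is trivial where $\mu([S,\infty))=0$. Elsewhere there is $t$ with $\mu([S,t])>0$, and the claim forces $T_n\le t$ for large $n$. By $g(-n)\le g(0)$, \eqref{eq:small} and (R),
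\[
\lim_n\E[Y^{-n}_S]\le\limsup_n\E\left[X_{T_n}+\int_{[S,T_n)}g(0)\,\md\mu\right]\le\E[X_S].
\]

\emph{The limit $\ell\uparrow\infty$.} We have $0\le\E[V^\ell_S]\le\E[V^\ell_0]=\sup_{T}\E[X_T-\int_{[T,\infty)}g(\ell)\,\md\mu]$, and this bound is non-increasing in $\ell$. Choose $T_n\in\St$ with
\[
\E\left[X_{T_n}-\int_{[T_n,\infty)}g(n)\,\md\mu\right]\ge\E[V^n_0]-\frac1n\ge-1 .
\]
The claim applies to $J_n=[T_n,\infty)$ and $\ell_n=n$. Along the resulting subsequence, $g(n)\ge g(0)$, \eqref{eq:small} and (T) give $\lim_n\E[V^n_0]\le\limsup_n\E[X_{T_n}]\le0$.

\emph{The limit $k\to\infty$.} For $n\ge\ell$ and $T\in\St_k$,
\[
\E\left[\int_{[T,\infty)}g(\ell)\,\md\mu\given\FL_T\right]\le Y^\ell_T\le Y^n_T=V^n_T+\E\left[\int_{[T,\infty)}g(n)\,\md\mu\given\FL_T\right].
\]
Hence $\E|Y^\ell_T|\le\E[V^n_0]+\E\int_{[k,\infty)}(|g(\ell)|+|g(n)|)\,\md\mu$. Let first $k$ and then $n$ tend to infinity. \qed

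\subsection{Proof of Lemma~\ref{lem:contact}}

We omit the superscript $\ell$. Call $T\in\St$ \emph{regular} if, almost surely on $\{T<\infty\}$,
\begin{equation}\label{eq:regular}
\mu(\{T\})=0\qquad\text{and}\qquad A^c_t>A^c_T\ \text{ for all }t>T .
\end{equation}

\emph{Step 1: $Y_T=X_T$ a.s. for regular $T$.} Choose $T_n\in\St_T$ with
\[
\E\left[X_{T_n}+\int_{[T,T_n)}g(\ell)\,\md\mu\right]\longrightarrow\E[Y_T].
\]
By \eqref{eq:comp} and $X\le Y$, we have $0\le\E[A^c_{T_n}-A^c_T]\le\E[C_{T_n}-C_T]\to0$. Along a subsequence, $A^c_{T_n}\to A^c_T$ a.s. The second condition in \eqref{eq:regular} then forces $T_n\to T$, and the first one gives $\mu([T,T_n))\to0$. So \eqref{eq:small} and (R) yield $\E[Y_T]\le\E[X_T]$. As $Y\ge X$, this proves Step~1.

\emph{Step 2: time change.} For $a>0$ let $\tau_a:=\inf\{t: A^c_t\ge a\}$. This time is predictable, since $\lb\tau_a,\infty\lb\,=\{A^c\ge a\}$. On $\{\tau_a<\infty\}$ we have $A^c_{\tau_a}=a$. Fix $\omega$. If $\tau_a<\infty$ and \eqref{eq:regular} fails at $\tau_a$, then $a$ is the value of $A^c$ at an atom of $\mu$ or on a non-degenerate interval of constancy. There are only countably many such values. By Fubini's theorem, $\tau_a$ is regular for Lebesgue-almost every $a$. Step~1 now gives
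\[
\E\int_{[0,\infty)}\1_{\{Y_t\ne X_t\}}\,\md A^c_t=\int_0^\infty\PP(\tau_a<\infty,\ Y_{\tau_a}\ne X_{\tau_a})\,\md a=0 ,
\]
as claimed. \qed

\subsection{Proof of Lemma~\ref{lem:debut}}

By the d\'ebut theorem, $D$ is an $\F$-stopping time. The description of $I$ is immediate from the definitions.

The graph of $D_{H^-}$ is the predictable set $\Xi\,\cap\,\rb S,D\rb$. Hence $D_{H^-}$ is a predictable time, and it is strictly positive. Let $U_n\le n$ be predictable times announcing it.

The graph of $D_H$ is $(\Gamma\cap\lb S,D\rb)\setminus\lb D_{H^-}\rb$. This set lies in $\Lambda$, because $\lb S,D\rb$ is the difference of $\lb S,\infty\lb\,\in\Lambda$ and $\rb D,\infty\lb\,\in\mathcal P$. So $D_H$ is an $\F$-stopping time, and $\lb D_H,\infty\lb\,=\lb D_H\rb\,\cup\,\rb D_H,\infty\lb$ lies in $\Lambda$. Finally, $D+1/n$ is predictable. Thus
\[
T_n:=(U_n\vee S)\wedge D_H\wedge(D+1/n)
\]
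belongs to $\St_S$ and is finite on $\{S<\infty\}$.

On $H^-$ we have $T_n=U_n\vee S<D$ and $T_n\uparrow D$. Off $H^-$ we have $U_n\uparrow\infty$. For large $n$, therefore, $T_n=D$ on $H$ and $T_n=D+1/n$ on $H^+$. On $\{D=\infty\}$ we get $T_n\to\infty$. \qed

\subsection{Proof of Proposition~\ref{pro:sub}}

\emph{Step 1: $\E[C^q_{T_n}-C^q_S]\to0$.} The difference vanishes on $\{S=\infty\}$. On $\{S<\infty\}$,
\[
C^q_{T_n}-C^q_S=\md A^q\big((S,T_n]\big)+\md B^q\big([S,T_n)\big).
\]
By Lemmas~\ref{lem:snell}(iii) and~\ref{lem:contact}, the jumps of $A^q$ lie in $\Xi^q$, while $\md A^{q,c}$ and $\md B^q$ are carried by $\Gamma^q$. Hence $\md A^q((S,D))=\md B^q([S,D))=0$. So, for large $n$, the difference vanishes on $H^-\cup\{D=\infty\}$.

On $H\cup H^+$ we have $D=S$ or $D\notin\Xi^q$, and thus $\md A^q((S,D])=0$. Hence the difference vanishes on $H$ for large $n$. On $H^+$ we also have $D\notin\Gamma^q$, and the difference converges to $\md A^q((S,D])+\md B^q([S,D])=0$. Dominated convergence completes the step.

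\emph{Step 2: $\E[Y^q_{T_n}-Y^p_{T_n}]\to0$ for rational $p\le q$.} The process $G:=Y^q-Y^p\ge0$ is l\`adl\`ag and of class $(\mathrm D^\Lambda)$. On $\Gamma^q$ we have $G=0$. On $\Xi^q\subset\Xi^p$ we have $Y^q_-=\ls X=Y^p_-$ by Lemma~\ref{lem:snell}(iii), so $G_-=0$.

Consequently $G_{T_n}\to G_{D-}=0$ on $H^-$, and $G_{T_n}\to G_D=0$ on $H$. On $H^+$ the d\'ebut is not attained. So there are $t_j>D$ with $t_j\to D$ such that $G_{t_j}=0$ or $G_{t_j-}=0$ for each $j$. Hence $G_{T_n}\to G_{D+}=0$ on $H^+$. By uniform integrability, $\E[G_{T_n}\1_{\{D<\infty\}}]\to0$. Furthermore, for every $k$,
\[
\E[G_{T_n}\1_{\{D=\infty\}}]\le\E[G_{T_n}\1_{\{D=\infty,\ T_n<k\}}]+\sup_{T\in\St_k}\E[G_T].
\]
The first term tends to zero as $n\to\infty$, again by uniform integrability. The second tends to zero as $k\to\infty$, by Lemma~\ref{lem:limits}.

\emph{Step 3: conclusion.} For every $\ell$, Lemma~\ref{lem:debut} and dominated convergence give
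\[
\E\int_{[S,T_n)}g(\ell)\,\md\mu\longrightarrow\E\int_{I^q_S}g(\ell)\,\md\mu .
\]
So \eqref{eq:opt} follows from \eqref{eq:comp} with $\ell=q$ and Steps~1 and~2. For arbitrary $p\in\Q$, identity \eqref{eq:comp} with $\ell=p$ and the inequality $Y^p\ge Y^{p\wedge q}$ give
\[
\E[Y^p_S]\ge\E[Y^{p\wedge q}_{T_n}]+\E\int_{[S,T_n)}g(p)\,\md\mu .
\]
Letting $n\to\infty$ and using \eqref{eq:opt} for $p\wedge q$ proves \eqref{eq:sub}. \qed

\section{Proofs of the corollaries}\label{app:B}

\subsection{Proof of Corollary~\ref{cor:BB}}

By \cite[Lemma~B.1(ii)]{BB}, left-upper-semicontinuity in expectation implies $\ls X\le\pp X$ and $\ls X_\infty\le0$. As $X\le Y^q$, we get $K\equiv-\infty$. It remains to prove (T).

Choose a strictly positive $f\in\mathrm L^1(\PP\otimes\mu)$, and let $Q:=Q^f$ be as in the proof of Lemma~\ref{lem:snell}. We note three pathwise properties.
\begin{enumerate}[(a)]
\item $X=0$ on $\{Q=0\}$. Indeed, if $Q_S=0$ a.s., then $\mu([S,\infty))=0$ a.s. and so $X_S=0$. Now apply the section theorem.
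\item $\ls X\le0$ on $\{Q_-=0\}$. Indeed, let $T>0$ be a predictable time with graph in this set. Then $Q_T=0$ by \eqref{eq:reg}. Hence $X_T=0$, and $\ls X_T\le\pp X_T=0$ on $\{T<\infty\}$.
\item If $Q_{t+}=0$, then $X=0$ on $(t,\infty)$. Indeed, let $\rho:=\inf\{t:Q_{t+}=0\}$. By right-continuity, $Q_{\rho+}=0$ on $\{\rho<\infty\}$. So $\E\int_{(\rho,\infty)}f\,\md\mu=\lim_n\E[Q_{\rho+1/n}]=0$. By the section theorem, $Q=0$ on $\rb\rho,\infty\lb$, and (a) applies.
\end{enumerate}

Let $(S_n)$ be as in (T). Then $\E[Q_{S_n}]\to0$ by \eqref{eq:small}. Pass to a subsequence along which $\E[X_{S_n}]$ tends to its upper limit and $Q_{S_n}\to0$ a.s. For fixed $\omega$, every subsequence of $(S_n(\omega))$ has a further subsequence which is constant, strictly increasing or strictly decreasing. Along it, $\limsup X_{S_n}\le0$. This follows from (a) and $X_\infty=0$ in the first case, from (b) and $\ls X_\infty\le0$ in the second, and from (c) in the third. Hence $X^+_{S_n}\to0$ a.s., and (T) follows by uniform integrability. \qed

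\subsection{Proof of Corollary~\ref{cor:stop}}

(i) We verify \eqref{eq:Lq}. Let $T$ be a predictable time with graph in $\Xi^q$, announced by predictable times $U_n$. Let $T_n\in\St_{U_n}$ attain the essential supremum for $Y^q_{U_n}$. By \eqref{eq:comp},
\[
\E[Y^q_{T_n}-X_{T_n}]+\E[C^q_{T_n}-C^q_{U_n}]=0 .
\]
Both integrands are non-negative, so both vanish. On $\{T<\infty\}$ we have $\Delta A^q_T>0$. Therefore $U_n\le T_n<T$ and $L_{T_n}\ge q$ there, which gives $\ls L_T\ge q$. By the section theorem, $\Xi^q\subset\{\ls L\ge q\}$, and Theorem~\ref{thm:one} applies.

(ii) This is the argument of \cite{BF03}. By Theorem~\ref{thm:one}, the signal $L$ represents $X$ and $M_{S,t}=\sup_{[S,t]}L$. The time $D:=\inf\{t\ge S:L_t>\ell\}$ lies in $\St_S$, since $\Lambda=\mathcal O$. We have $\ell\vee M_{S,t}=\ell$ for $S\le t<D$ and $\ell\vee M_{S,t}=M_{D,t}$ for $t>D$. As $\mu(\{D\})=0$, identity \eqref{eq:floor} and the representation at $D$ give $Y^\ell_S=\E[X_D+\int_{[S,D)}g(\ell)\,\md\mu|\F_S]$. \qed

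\subsection{Proof of Corollary~\ref{cor:maxplus}}

By Theorems~\ref{thm:two} and~\ref{thm:one}, it suffices to check (I), (R) and (T). Condition (I) is clear. For $S_n\in\St_S$,
\[
X_{S_n}=Z_{S_n\wedge\zeta}\1_{\{S\le\zeta\}}-Z_\zeta\,\mu([S,S_n)).
\]
Since $\{S\le\zeta\}\in\FL_{S\wedge\zeta}$, the first term has expectation at most $\E[X_S]$. If $\mu([S,S_n))\to0$ a.s., the second term tends to zero in $\mathrm L^1$. This proves (R). The premise of (T) means that $\1_{\{S_n\le\zeta\}}\to0$ a.s. Then $X_{S_n}\to0$ in $\mathrm L^1$ by uniform integrability. \qed

\subsection{Proof of Corollary~\ref{cor:det}}

All stopping times are a.s. constant. So (I), (R) and (T) are the three stated conditions, and the first assertion follows from Theorem~\ref{thm:two}. Assume these conditions. We have to show that (L) is equivalent to \eqref{eq:dini}.

For $t\le1$ we have $Y^q_t=\sup_{u\in[t,1]}(x_u+q(u-t))$. If $\ls x_t\le x_t$, and in particular if $t\ge1$, then $K_t=-\infty$. Now let $\ls x_t>x_t$, and write $\kappa_t$ for the right-hand side of \eqref{eq:dini}. Clearly $Y^q_t<\ls x_t$ implies $q\le\kappa_t$. Conversely, let $q<\kappa_t$. By right-upper-semicontinuity there is $\varepsilon>0$ with $x_u+q(u-t)\le\ls x_t-\varepsilon$ for $u\in[t,t+\varepsilon]$. For $u\in(t+\varepsilon,1]$ this expression is at most $\ls x_t-(\kappa_t-q)\varepsilon$. So $Y^q_t<\ls x_t$. We conclude that $K_t=\kappa_t$.

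If $s<t$ and $Y^q_s=x_s$, then $x_s\ge\ls x_t+q(t-s)$. Hence $L_s\le(x_s-\ls x_t)/(t-s)$, and (L) implies \eqref{eq:dini}.

Finally, assume \eqref{eq:dini}. Fix $t$ with $\ls x_t>x_t$ and a rational $q<\kappa_t$, and put $z_u:=x_u+qu$. We have just seen that $\sup_{[t,1]}z<\ls z_t$. By \eqref{eq:dini}, there are $s<t$ arbitrarily close to $t$ with $z_s>\ls z_t$. For such an $s$, set
\[
m:=\sup_{[s,1]}z,\qquad r:=\sup\Big\{u\in[s,1]:\ \sup_{[u,1]}z=m\Big\}.
\]
As $u\uparrow t$ we have $\sup_{[u,1]}z\to\ls z_t<m$. Hence $r\in[s,t)$.

Suppose that $\sup_{[r,1]}z<m$. Then $r>s$ and $\ls z_r=m$, so that $\ls x_r>x_r$ and $\kappa_r>q$. By \eqref{eq:dini} at $r$, there is $u\in(s,r)$ with $z_u>m$, which is impossible.

Thus $\sup_{[r,1]}z=m$, while $\sup_{[u,1]}z<m$ for all $u>r$. Right-upper-semicontinuity gives $z_r=m$. So $Y^q_r=x_r$ and $L_r\ge q$. Letting $s\uparrow t$ and then $q\uparrow\kappa_t$, we obtain $\ls L_t\ge\kappa_t=K_t$. \qed

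\end{document}
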